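# Dirac structures as kernels: a short proof of the Chen–Liu–Sheng theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Liu and Sheng proved that reducible Dirac structures in the omni-Lie algebroid $\mathfrak DE\oplus\mathfrak JE$ correspond bijectively to projective Lie algebroids in $TM\oplus E$. We give a short proof directly from the definitions. The Dirac structure attached to a projective Lie algebroid is the kernel of a surjective bundle map whose symmetrization is the pairing. Smoothness and maximal isotropy follow at once, without a connection, a complement, or a classification of maximal isotropic subbundles.

## 1. The theorem

Let $E\to M$ be a vector bundle, assumed nonzero as in [3]. Put $\mathcal T=TM\oplus E$, with projection $\operatorname{pr}:\mathcal T\to TM$.

The sections of the gauge algebroid $\mathfrak DE$ are the linear operators $D$ on $\Gamma(E)$ satisfying $D(fu)=fDu+x(f)u$ for a vector field $x=\sigma(D)$. The first jet bundle $\mathfrak JE$ has a prolongation $j:\Gamma(E)\to\Gamma(\mathfrak JE)$ and a projection $p:\mathfrak JE\to E$ with kernel $\operatorname{Hom}(TM,E)$. The nondegenerate $E$-valued pairing between these bundles, and the Lie derivative on $\Gamma(\mathfrak JE)$, are given by

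$$
\langle ju,D\rangle=Du,\qquad \langle\theta,D\rangle=\theta(\sigma D)\quad\text{for }\theta\in\Omega^1(M,E),
$$

$$
\langle\mathcal L_D\mu,D'\rangle=D\langle\mu,D'\rangle-\langle\mu,[D,D']\rangle .
$$

The *omni-Lie algebroid* [2] is $\mathcal E=\mathfrak DE\oplus\mathfrak JE$, with the bracket and the fibrewise pairing

$$
\begin{aligned}
\{D+\mu,\,D'+\mu'\}&=[D,D']+\mathcal L_D\mu'-\mathcal L_{D'}\mu+j\langle\mu,D'\rangle,\\
2(D+\mu,\,D'+\mu')&=\langle\mu',D\rangle+\langle\mu,D'\rangle .
\end{aligned}
$$

The bundle map $b:\mathcal E\to\mathcal T$, $b(D+\mu)=\sigma D+p\mu$, is surjective. Its kernel is

$$
K=\operatorname{End}(E)\oplus\operatorname{Hom}(TM,E)=\operatorname{Hom}(\mathcal T,E).
$$

A *Dirac structure* is a subbundle $L\subset\mathcal E$ whose fibres are maximal isotropic and whose sections are closed under the bracket. It is *reducible* if $b(L)$ is a subbundle of $\mathcal T$.

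A *projective Lie algebroid* is a subbundle $A\subset\mathcal T$ with a Lie algebroid structure whose anchor is $\operatorname{pr}|_A$. Thus $\Gamma(A)$ has a Lie bracket such that, for $x=\operatorname{pr}a$,

$$
[a,fa']_A=f[a,a']_A+x(f)a',\qquad \operatorname{pr}[a,a']_A=[x,\operatorname{pr}a'].
\tag{1}
$$

We write $\operatorname{ad}_a=[a,\cdot\,]_A$ and $A^0=\{h\in K: h|_A=0\}$.

**Theorem** (Chen–Liu–Sheng [3, Theorem 3.7]). *If $L\subset\mathcal E$ is a reducible Dirac structure, the formula*

$$
[bX,bY]_A=b\{X,Y\},\qquad X,Y\in\Gamma(L),
$$

*makes $A=b(L)$ a projective Lie algebroid, the quotient of $L$ by $A^0$. This assignment is a bijection from reducible Dirac structures in $\mathcal E$ to projective Lie algebroids in $\mathcal T$.*

## 2. Previous work and what is new

Weinstein [9] realized Lie brackets on a vector space $V$ as Dirac graphs in the omni-Lie algebra $\mathfrak{gl}(V)\oplus V$. Chen and Liu [2] treated graphs of bundle maps $\mathfrak JE\to\mathfrak DE$.

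The only direct proof of the full theorem that I know is the one in [3]. It defines the lift of $A$ as a subset of $\mathcal E$. Most of the work is to show that this subset is a maximal isotropic subbundle projecting onto $A$. To do so, the authors:

1. classify maximal isotropic subbundles by "characteristic pairs";
2. choose a connection on $E$, split both $\mathfrak DE$ and $\mathfrak JE$, and choose a complement of $A$;
3. construct a correcting 2-form and an isotropic section, which give a model subbundle;
4. prove by two inclusions that the model equals the original subset.

Their proof also uses an ideal lemma and the structure identities of $\mathcal E$ from [2].

A second approach studies linear Dirac structures in $TE^*\oplus T^*E^*$; see Grabowska–Grabowski [4] and Li-Bland [8]. Jotz Lean classifies them using linear splittings and Dorfman connections [5], and more generally using Lie 2-algebroids [6, Corollary 5.7]. Jotz Lean and Kirchhoff-Lukat [7] identify $\Gamma(\mathcal E)$ with the linear sections of this double vector bundle. They describe those sections by derivations and lift Leibniz brackets defined on all of $\mathcal T$. Reaching the theorem by this route requires the classification together with the translation between the two settings.

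**What is new.** The proof below removes all four constructions listed above and uses no double vector bundles. The equation that defines the lift in [3] is treated as a *surjective bundle map* $\Phi$ satisfying

$$
\Phi(X)(bY)+\Phi(Y)(bX)=2(X,Y).
$$

This one identity shows that $\Phi$ is tensorial, that its kernel is isotropic, and that the kernel is maximal. Surjectivity shows that the kernel is a subbundle.

**What is borrowed.** The operator $\delta_X$ below is the "falling operator", introduced in [3, Section 5] after the main theorem in order to study normalizers. Its dual appears in [7]. The identities in Section 3 are essentially known, and I prove them from the definitions. The involutivity argument is Weinstein's, also used in [3].

No result from these papers is assumed. We use only the following elementary facts about vector bundles. A $C^\infty(M)$-linear map of sections comes from a bundle map. A surjective bundle map is surjective on sections, and preimages of subbundles under it, including its kernel, are subbundles.

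## 3. Three identities

Every section of $\mathcal E$ can be written uniquely as

$$
X=D+\theta+ju,\qquad D\in\Gamma(\mathfrak DE),\quad\theta\in\Omega^1(M,E),\quad u\in\Gamma(E).
$$

Then $bX=x+u$, where $x=\sigma D$. Define an operator on $\Gamma(\mathcal T)=\Gamma(TM)\oplus\Gamma(E)$ by

$$
\delta_X(y+v)=[x,y]+\theta(y)+Dv,
\qquad\text{that is,}\qquad
\delta_X=\begin{pmatrix}\operatorname{ad}_x&0\\ \theta&D\end{pmatrix}.
$$

By inspection, $\delta_h=h$ for $h\in\Gamma(K)$, and

$$
\delta_X(ft)=f\,\delta_Xt+x(f)t,\qquad \operatorname{pr}\delta_Xt=[x,\operatorname{pr}t].
\tag{2}
$$

**Lemma.** *For all $X,Y\in\Gamma(\mathcal E)$,*

$$
b\{X,Y\}=\delta_X(bY),\tag{3}
$$

$$
\delta_{\{X,Y\}}=[\delta_X,\delta_Y],\tag{4}
$$

$$
2(X,Y)=\delta_X(bY)+\delta_Y(bX).\tag{5}
$$

*Proof.* The definition of the Lie derivative gives $\mathcal L_D(ju)=j(Du)$ and $\mathcal L_D\theta=D\circ\theta-\theta\circ\operatorname{ad}_x\in\Omega^1(M,E)$. Write $Y=D'+\theta'+ju'$ and $x'=\sigma D'$. In the bracket the two terms $\pm j(D'u)$ cancel, leaving

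$$
\{X,Y\}=[D,D']+(\mathcal L_D\theta'-\mathcal L_{D'}\theta)+j\big(\theta(x')+Du'\big).
$$

Applying $b$ gives (3). The matrix $[\delta_X,\delta_Y]$ has diagonal entries $\operatorname{ad}_{[x,x']}$ and $[D,D']$, and lower left entry

$$
\theta\operatorname{ad}_{x'}+D\theta'-\theta'\operatorname{ad}_x-D'\theta=\mathcal L_D\theta'-\mathcal L_{D'}\theta .
$$

This gives (4). Both sides of (5) equal $\theta(x')+Du'+\theta'(x)+D'u$. ∎

The lemma says that $X\mapsto(\delta_X,bX)$ embeds $\Gamma(\mathcal E)$ in the omni-Lie algebra of the vector space $\Gamma(\mathcal T)$, with its bracket in the Leibniz form of Kinyon and Weinstein [1].

## 4. Proof of the theorem

### From $L$ to $A$

Let $L$ be a reducible Dirac structure and $A=b(L)$, so that $\Gamma(A)=b\,\Gamma(L)$. For $X,Y\in\Gamma(L)$, isotropy together with (3) and (5) gives

$$
b\{X,Y\}=\delta_X(bY)=-\delta_Y(bX).
$$

This section of $A$ therefore depends only on $bX$ and $bY$, and is skew in them. So $[\cdot,\cdot]_A$ is a well-defined skew bracket, and

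$$
\delta_X|_{\Gamma(A)}=\operatorname{ad}_{bX}
\tag{6}
$$

for every $X\in\Gamma(L)$. Restricted to $\Gamma(A)$, identity (4) is the Jacobi identity, and (2) is (1). Hence $A$ is a projective Lie algebroid. Call it the *reduction* of $L$.

### From $A$ to $L$

Let $A$ be a projective Lie algebroid, and let $P$ be the subbundle $b^{-1}(A)$. We measure the failure of (6) by

$$
\Phi(X)(a)=\delta_Xa-[bX,a]_A,\qquad X\in\Gamma(P),\ a\in\Gamma(A).
$$

Subtracting (1) from (2) shows that this expression is $C^\infty(M)$-linear in $a$ and takes values in $E$. By (5) and the skew-symmetry of $[\cdot,\cdot]_A$,

$$
\Phi(X)(bY)+\Phi(Y)(bX)=2(X,Y),\qquad X,Y\in\Gamma(P).
\tag{$\star$}
$$

The second term and the right side of $(\star)$ are $C^\infty(M)$-linear in $X$, so the first term is too. Thus $\Phi:P\to\operatorname{Hom}(A,E)$ is a bundle map. Define

$$
L_A=\ker\Phi .
$$

**(a) $L_A$ is a subbundle with $b(L_A)=A$.** On $K\subset P$, the map $\Phi$ is the restriction $h\mapsto h|_A$, which is already onto $\operatorname{Hom}(A,E)$. Hence $L_A$ is a subbundle, $L_A\cap K=A^0$, and $L_A+K=P$. Applying $b$ to the last equality gives $b(L_A)=A$.

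**(b) $L_A^\perp=L_A$, so $L_A$ is maximal isotropic.** Work in one fibre. For $X\in P$ and $Y\in L_A$, identity $(\star)$ reads $2(X,Y)=\Phi(X)(bY)$. Since $b(L_A)=A$, such an $X$ is orthogonal to $L_A$ exactly when $\Phi(X)=0$.

If $X\notin P$, then, since $E\ne0$, some $h\in A^0\subset L_A$ has $h(bX)\neq0$. By (5), $2(h,X)=h(bX)$, so $X$ is not orthogonal to $L_A$.

**(c) $\Gamma(L_A)$ is closed under the bracket.** The sections of $L_A$ are exactly the sections of $P$ that satisfy (6). Let $X,Y$ be two of them, with $a=bX$ and $a'=bY$. By (3), (4) and the Jacobi identity of $A$,

$$
b\{X,Y\}=[a,a']_A\in\Gamma(A),\qquad
\delta_{\{X,Y\}}|_{\Gamma(A)}=[\operatorname{ad}_a,\operatorname{ad}_{a'}]=\operatorname{ad}_{[a,a']_A}.
$$

So $\{X,Y\}\in\Gamma(L_A)$.

### The constructions are inverse

By (a)–(c), $L_A$ is a reducible Dirac structure. Its reduction is $A$ with the given bracket, and $b:L_A\to A$ has kernel $A^0$.

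Conversely, if $A$ is the reduction of $L$, then (6) says that $L\subset L_A$. Since $L$ is maximal isotropic and $L_A$ is isotropic, $L=L_A$. ∎

## 5. Complements

None of the following is needed for the proof.

**The meaning of "maximal".** One may require $L$ to be maximal among isotropic subbundles, to be maximal in each fibre, or to satisfy $L=L^\perp$. The proof uses only the weakest of these conditions and establishes the strongest. The theorem therefore holds under each convention.

**The Lie algebroid $L$.** The word "quotient" in the theorem refers to the Lie algebroid structure on $L$ given by $\{\cdot,\cdot\}$ and the anchor $\operatorname{pr}\circ\,b$ [2]. This structure can also be verified from the formulas above.

By (3) and (4), the injection $X\mapsto(\delta_X,bX)$ identifies $\Gamma(L)$ with a subalgebra of the product Lie algebra $\mathfrak{gl}(\Gamma(\mathcal T))\times\Gamma(A)$. In the definition of $\{\cdot,\cdot\}$, the terms $[D,D']+\mathcal L_D\mu'$ obey the Leibniz rule in the second argument. The remaining two terms, paired with $D''$, give

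$$
D''\langle\mu,D'\rangle-D'\langle\mu,D''\rangle+\langle\mu,[D',D'']\rangle,
$$

which is $C^\infty(M)$-linear in $D'$. So $L$ is a Lie algebroid, and $b:L\to A$ is a surjective Lie algebroid morphism with kernel $A^0$.

**The explicit model of [3].** A connection $\nabla$ on $E$ gives the splitting $\gamma(x+u)=\nabla_x-\nabla u+ju$ of $b$. For sections $a=x+u$ and $a'=y+v$ of $A$, put

$$
\Omega(a,a')=-\Phi(\gamma a)(a')=[a,a']_A-[x,y]-\nabla_xv+\nabla_yu .
$$

Since $\Phi(\gamma a+h)=\Phi(\gamma a)+h|_A$, we obtain

$$
L_A=\{\gamma a+h:\ a\in A,\ h\in K,\ h|_A=\Omega(a,\cdot)\}.
$$

This is the model constructed in [3]. Here it is a consequence of the proof, and its independence of $\nabla$ is automatic.

**Uniqueness without reducibility.** For any Dirac structure $L$, the first part of Section 4 defines a skew bracket on the module $b\,\Gamma(L)\subset\Gamma(\mathcal T)$. This module and its bracket determine $L$.

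Indeed, suppose that $L$ and $L'$ give the same module and the same bracket. For $X\in\Gamma(L)$ and $Y\in\Gamma(L')$, identity (5) gives

$$
2(X,Y)=[bX,bY]+[bY,bX]=0 .
$$

So $L_m+L'_m$ is isotropic for every $m\in M$, and fibrewise maximality gives $L=L'$. The injectivity half of the theorem thus extends to non-reducible Dirac structures.
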